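\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\tilde\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sltwo}{\mathfrak{sl}(2,\mathbb{R})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Poisson-sigma models for 2D gravity with\\ tracefree non-metricity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the locally Lorentz invariant Poisson-sigma models whose metric and affine
connection are gauge invariant. On the six-dimensional target space of Adak and Grumiller
they form two branches. The first has pure trace non-metricity and contains their model.
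The second has tracefree non-metricity and contains a one-parameter deformation of their
model for every choice of its potentials. For an arbitrary number of fields we prove that
the tracefree part has no spin-3 component, is fixed by the logarithmic gradient of a
dilaton, and forces the action into an $SL(2,\mathbb{R})$ Palatini form. We derive the
classical solutions. As an example we obtain the Jackiw--Teitelboim black holes with a
flat, torsion-free connection.
\end{abstract}

\section{Introduction}\label{sec:1}

Two-dimensional dilaton gravity \cite{GKV} owes much of its solvability to its formulation
as a Poisson-sigma model (PSM) \cite{Ikeda,SchallerStrobl}. For a three-dimensional target
space and a fixed tangent space metric $\eta^{ab}$ the most general Lorentz invariant
model is known \cite{GRZ}, and Strobl determined when a bilinear in the gauge fields of a
PSM is an acceptable space-time metric \cite{Strobl}. Adak and Grumiller \cite{AG} turned
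the components $\eta^{ab}$ into target space coordinates and thereby obtained a PSM with
non-metricity. Their Poisson tensor comes from an Ansatz, depends on three functions of
the dilaton, and generates only the trace part of non-metricity. Metric-affine theories in
two dimensions, on the other hand, do have a tracefree part \cite{Obukhov,Iosifidis}.

Two problems were left open in \cite{AG}. The first is whether a PSM can describe
tracefree non-metricity at all. The second is how general the Ansatz is, and in particular
whether the Jacobi identities force the $\eta^{ab}$ to commute with each other. We solve
both. With the field content of \cite{AG}, the most general Lorentz invariant PSM with a
gauge invariant metric and connection is
\begin{align}
I&=k\int_{\mathcal{M}_2}\Big[X\dd\omega+\eta^{ab}\dd\rho_{ab}
 -2\lambda\,\te^{ac}\eta^{bd}\rho_{ab}\wedge\rho_{cd}
 +X^a\big(\dd e_a+\Gamma_a{}^b\wedge e_b\big)+\cV\,e_-\wedge e_+\Big]\,,
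 \label{eq:action}\\
\Gamma_a{}^b&=\epsilon_a{}^b\big(\omega-W\eta^{cd}\rho_{cd}\big)
 -2\lambda\,\rho_{ac}\te^{cb}\,,\label{eq:Gamma}
\end{align}
where the functions $\lambda$, $W$ and $\cV$ obey conditions that we give explicitly. The
new function $\lambda$ measures both the non-commutativity of the $\eta^{ab}$ and the
tracefree non-metricity. The model of \cite{AG} has $\lambda=0$.

In Section \ref{sec:2} we fix the notation, prove this classification, and determine all
models with tracefree non-metricity for an arbitrary number of fields. In Section
\ref{sec:3} we solve the equations of motion. Section \ref{sec:4} gives examples and
relates the results to earlier work.

\section{Action}\label{sec:2}

Up to boundary terms, a PSM with Poisson brackets $\{X^I,X^J\}=P^{IJ}$ has the action
\begin{equation}
I=k\int_{\mathcal{M}_2}\Big[X^I\dd A_I+\tfrac12P^{IJ}A_I\wedge A_J\Big]\,.\label{eq:PSM}
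\end{equation}
Its equations of motion and gauge symmetries are
\begin{gather}
\dd X^I+P^{IJ}A_J=0\,,\qquad \dd A_I+\tfrac12\partial_IP^{JK}A_J\wedge A_K=0\,,
\label{eq:eom}\\
\delta X^I=P^{IJ}\eps_J\,,\qquad \delta A_I=-\dd\eps_I-\partial_IP^{JK}\eps_KA_J\,.
\label{eq:gauge}
\end{gather}
We use one known fact: any values of $X^I$ and $A_{I\,\mu}$ at a single point extend to a
local solution of \eqref{eq:eom} (see Section II\,B of \cite{Strobl}). An algebraic
relation that holds on all solutions therefore holds identically.

We split the fields as $X^I=(X^a,y^i)$ and $A_I=(e_a,A_i)$, with $a=-,+$. There may be any
number of $y^i$. One of them is the dilaton $X$, with partner $\omega$. The tangent space
metric $\eta^{ab}(y)$ is symmetric and non-degenerate. All functions are smooth, and the
$X^a$ range over a connected open set. The \emph{minimal target} is that of \cite{AG},
with $y^i=(X,\eta^{ab})$ and $A_i=(\omega,\rho_{ab})$. With the Levi-Civita symbols
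$\te_{-+}=\te^{-+}=1$ we define
\begin{equation}
\epsilon_a{}^b=\te_{ac}\eta^{cb}\,,\qquad \hat X^a=X^b\epsilon_b{}^a\,,\qquad
\Delta=-\det\eta\,,\qquad Y=X^a\hat X^b\te_{ba}\,.
\end{equation}
In matrix notation $\bX=(X^a)$ is a row, $e=(e_a)$ is a column, and $\epsilon$ is a
tracefree matrix with $\epsilon^2=\Delta$. The space-time metric is $g=\eta^{ab}e_ae_b$. A
matrix $\Gamma$ of 1-forms defines an affine connection by
$\nabla e_a=-\Gamma_a{}^b\otimes e_b$. Its torsion, non-metricity and curvature are
\begin{equation}
T=\dd e+\Gamma\wedge e\,,\qquad \cQ=\dd\eta-\Gamma^T\eta-\eta\Gamma\,,\qquad
R=\dd\Gamma+\Gamma\wedge\Gamma\,.
\end{equation}

We consider only solutions with $e_-\wedge e_+\neq0$. On them every gauge transformation
is the sum of a diffeomorphism, $\eps_I=-\xi^\mu A_{I\,\mu}$, and an \emph{internal}
transformation, which has $\eps_a=0$. We call a Poisson tensor \emph{admissible} if it has
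the following two properties.
\begin{itemize}
\item[(a)] The dilaton generates Lorentz transformations, $\{X,X^a\}=\hat X^a$.
\item[(b)] For some connection $\Gamma=\gamma^iA_i$, where the matrices $\gamma^i$ are
functions on the target, internal transformations leave $g$ and $\nabla$ unchanged on all
solutions.
\end{itemize}
Condition (a) is the one imposed in \cite{AG,GRZ}. Condition (b) says that the geometry is
observable; for $g$ it is the requirement of \cite{Strobl}. We exclude terms proportional
to $e_a$ from $\Gamma$ because they would allow one to put non-metricity into any model by
hand.

\medskip\noindent\textbf{Theorem 1.} \emph{On the minimal target, $P^{IJ}$ is an
admissible Poisson tensor if and only if}
\begin{align}
P^{X,a}&=\hat X^a\,,\qquad P^{X,ab}=0\,,\qquad P^{-,+}=\cV\,,\label{eq:P1}\\
P^{a,bc}&=W\hat X^a\eta^{bc}+\lambda\big(X^b\te^{ca}+X^c\te^{ba}\big)\,,\label{eq:P2}\\
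P^{ab,cd}&=-\lambda\big(\te^{ac}\eta^{bd}+\te^{bc}\eta^{ad}+\te^{ad}\eta^{bc}
 +\te^{bd}\eta^{ac}\big)\,,\label{eq:P3}
\end{align}
\emph{where $\lambda$ and $W$ are independent of $X^a$ and the following holds.}
\begin{itemize}
\item[(i)] \emph{On open sets where $\lambda=0$, the functions $W(X,\eta^{ab})$ and
$\cV(X,\eta^{ab},Y)$ are arbitrary.}
\item[(ii)] \emph{Where $\lambda\neq0$, the function $\cV(X,\Delta,Y)$ is arbitrary, while
$\lambda$ and $W$ depend only on $X$ and $\Delta$ and obey}
\begin{equation}
\partial_X\lambda+2(\lambda-W\Delta)\,\partial_\Delta\lambda+W\lambda=0\,.\label{eq:PDE}
\end{equation}
\end{itemize}
\emph{The connection in (b) is unique and equals \eqref{eq:Gamma}.}

\medskip
The functional dependences are meant locally, and that of $\cV$ away from $X^a=0$.
Inserting \eqref{eq:P1}--\eqref{eq:P3} into \eqref{eq:PSM} gives \eqref{eq:action}. For
the second theorem, let $\langle\su,\sv\rangle=\frac12\tr(\su\sv)$.

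\medskip\noindent\textbf{Theorem 2.} \emph{For any target, an admissible Poisson tensor
obeys \eqref{eq:P1}--\eqref{eq:P3} with functions $\lambda(y)$ and $W(y)$, where
$P^{X,ab}$, $P^{a,bc}$ and $P^{ab,cd}$ denote the brackets of the functions $\eta^{ab}$.
On all solutions}
\begin{equation}
\nabla_\mu g_{\nu\kappa}=\alpha_\mu g_{\nu\kappa}
 +\big(\sigma_\mu g_{\nu\kappa}-g_{\mu\nu}\sigma_\kappa-g_{\mu\kappa}\sigma_\nu\big)\,,
\qquad \sigma=\frac{\lambda}{\Delta}\,\theta\,,\quad \alpha=\sigma-W\theta\,,
\label{eq:nonmet}
\end{equation}
\emph{with $\theta=-\hat X^ae_a$. Where $\lambda\neq0$ we have $\sigma=\dd\ln\phi$ with
$\phi=\sqrt{|\Delta|}/|\lambda|$, and a local change of target coordinates brings the
action to the form}
\begin{equation}
I=k\int_{\mathcal{M}_2}\Big[\langle p,\dd\Gamma+\Gamma\wedge\Gamma\rangle
 +X^a\big(\dd e_a+\Gamma_a{}^b\wedge e_b\big)+\cV\,e_-\wedge e_+\Big]+I_S\,,
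\qquad \epsilon=\Omega\,p\,.\label{eq:normal}
\end{equation}
\emph{Here $p$ and $\Gamma$ are independent $\sltwo$-valued fields, $I_S$ is the PSM of a
Poisson manifold $S$ with coordinates $z^A$, and $\Omega(p,z)\neq0$ and $\cV(X^a,p,z)$
Poisson-commute with $p$ and $z^A$. Conversely, every model \eqref{eq:normal} is locally
admissible where $\det p\neq0$, and it has $\lambda=\Omega$.}

\medskip
Non-metricity in two dimensions has three irreducible parts \cite{Obukhov}: the Weyl
1-form $\alpha$, the shear 1-form $\sigma$, and a totally symmetric tracefree (spin-3)
tensor. The last two make up the tracefree part. By \eqref{eq:nonmet}, shear occurs
precisely for $\lambda\neq0$, and the spin-3 part never occurs.

We prove the two theorems together. The target is arbitrary until we say otherwise, and
$f,h$ denote functions of the $y^i$.

\paragraph{Invariance of the metric.}
An internal transformation acts as $\delta\eta^{ab}=\{\eta^{ab},y^j\}\eps_j$ and
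$\delta e_a=-\eps_j(\partial_aP^{bj}e_b+\partial_aP^{ij}A_i)$. The terms of $\delta g$
that contain $A_i$ vanish if and only if $\partial_aP^{ij}=0$. Thus the $y^i$ form a
closed Poisson algebra. The other terms vanish if and only if
\[
\{f,\eta^{ab}\}=\eta^{cb}\partial_c\{f,X^a\}+\eta^{ac}\partial_c\{f,X^b\}\,.
\]
The left hand side is independent of $X^c$. Hence
$\eta^{de}\eta^{bc}\partial_e\partial_c\{f,X^a\}$ is antisymmetric in $b,a$. It is also
symmetric in $d,b$, so it vanishes. We conclude that
\begin{equation}
\{f,\bX\}=\bX M(f)+t(f)\,,\qquad \{f,\eta\}=M(f)^T\eta+\eta M(f)\,,\label{eq:A}
\end{equation}
where $M=(M_a{}^b)$ is a matrix, and $t=(t^a)$ a row, of vector fields on $y$-space. The
identity $\te M^T=(\tr M-M)\te$ turns the second equation into
\begin{equation}
\{f,\epsilon\}=[\epsilon,M(f)]+\epsilon\,\tr M(f)\,.\label{eq:Aeps}
\end{equation}
With $L=M(y^j)\eps_j$, internal transformations now read
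\begin{equation}
\delta e=Le\,,\qquad \delta\bX=-\bX L-t(y^j)\eps_j\,,\qquad
\delta\epsilon=[L,\epsilon]-\epsilon\,\tr L\,.\label{eq:frame}
\end{equation}
The part of the Jacobi identity for $f,h,X^a$ that is linear in $\bX$ is
\begin{equation}
B(f,h):=M(\{f,h\})-\{M(f),h\}-\{f,M(h)\}-[M(f),M(h)]=0\,.\label{eq:B}
\end{equation}

\paragraph{Invariance of the connection.}
Since $\delta e=Le$, the affine connection is invariant if and only if
$\delta\Gamma=[L,\Gamma]-\dd L$. The terms containing $\dd\eps_j$ fix
\begin{equation}
\Gamma=M(y^i)A_i\,.\label{eq:conn}
\end{equation}
For the remaining terms we insert
\begin{align*}
\delta A_i&=-\dd\eps_i-\eps_j\,\partial_i\{y^k,y^j\}A_k
 +\eps_j\,\partial_i\{y^j,X^d\}e_d\,,\\
\dd y^l&=-\{y^l,y^k\}A_k-\{y^l,X^d\}e_d\,,
\end{align*}
and find
\[
\big(\delta\Gamma-[L,\Gamma]+\dd L\big)_a{}^b
=-\eps_jB_a{}^b(y^k,y^j)A_k
+\eps_j\big(X^c[M_a{}^b,M_c{}^d]_{\rm v}+[M_a{}^b,t^d]_{\rm v}\big)(y^j)\,e_d\,,
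\]
where $[\ ,\ ]_{\rm v}$ is the commutator of vector fields. The first term vanishes by
\eqref{eq:B}. So for a Poisson tensor, condition (b) is equivalent to
$\partial_aP^{ij}=0$, \eqref{eq:A} and
\begin{equation}
[M_a{}^b,M_c{}^d]_{\rm v}=0\,,\qquad [M_a{}^b,t^d]_{\rm v}=0\,.\label{eq:D}
\end{equation}

\paragraph{The brackets of $\eta^{ab}$.}
Condition (a) reads $M(X)=\epsilon$ and $t(X)=0$. Then \eqref{eq:Aeps} gives
$\{X,\eta^{ab}\}=0$. Applying \eqref{eq:D} to $X$ gives
\begin{equation}
M_a{}^b(\epsilon_c{}^d)=M_c{}^d(\epsilon_a{}^b)\,,\qquad t^d(\epsilon)=0\,.\label{eq:sym}
\end{equation}
For constant $\su\in\sltwo$ put $\epsilon_\su=\langle\su,\epsilon\rangle$ and
$m(\su)=M(\epsilon_\su)$. By \eqref{eq:sym}, $m(\su)$ is tracefree, and at each point $m$
is a symmetric operator on $\sltwo$. Equation \eqref{eq:Aeps} gives
$\{\epsilon_\su,\epsilon_\sv\}=\langle\sv,\ad_\epsilon m(\su)\rangle$. This must be
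antisymmetric in $\su,\sv$. Since $\ad_\epsilon$ is an antisymmetric operator, $m$ has to
commute with it.

The eigenvalues $0,\pm2\sqrt\Delta$ of $\ad_\epsilon$ are distinct, so $m$ is diagonal in
its (possibly complex) eigenbasis. The two eigenvectors orthogonal to $\epsilon$ have a
non-zero scalar product, so the symmetric operator $m$ has the same eigenvalue $\lambda$
on both. Therefore
\begin{equation}
m(\su)=\lambda\su-W\epsilon_\su\,\epsilon\,,\qquad
\{\epsilon_\su,\bX\}=\bX\,m(\su)\,,\qquad
\{\epsilon_\su,\epsilon_\sv\}=\lambda\,\epsilon_{[\su,\sv]}\label{eq:m}
\end{equation}
for two functions $\lambda(y)$ and $W(y)$. The choice
$\su_a{}^d=-\delta_a^b\te^{cd}-\delta_a^c\te^{bd}$ has $\epsilon_\su=\eta^{bc}$ and turns
\eqref{eq:m} into \eqref{eq:P2} and \eqref{eq:P3}.

Next we apply \eqref{eq:D} to $\epsilon$. The vector field $\tr M$ annihilates $\epsilon$
and commutes with $M$, so it annihilates $m$, $\lambda$ and $W$. For the vector fields
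$M_\su=\langle\su,M\rangle$ we obtain from \eqref{eq:m}
\[
[M_\su,M_\sv]_{\rm v}\,\epsilon_\sw
=\big(M_\su(\lambda)+W\lambda\epsilon_\su\big)\langle\sv,\sw\rangle
-M_\su(W)\,\epsilon_\sv\epsilon_\sw-(\su\leftrightarrow\sv)\,.
\]
At a given point, take $\sw$ orthogonal to $\epsilon$. The expression vanishes only if
$M(\lambda)+W\lambda\epsilon$ is parallel to every such $\sw$, and thus zero. Then take
$\sw=\epsilon$. Altogether the commutator vanishes if and only if
\begin{equation}
M(\lambda)=-W\lambda\,\epsilon\,,\qquad M(W)\propto\epsilon\,.\label{eq:E}
\end{equation}

\paragraph{Proof of Theorem 1.}
On the minimal target $t$ and $\tr M$ annihilate all coordinates, so they vanish, and
\eqref{eq:conn} becomes \eqref{eq:Gamma}. Writing
$\dd f=\partial_Xf\,\dd X+\langle\grad f,\dd\epsilon\rangle$, we have
$M(f)=\partial_Xf\,\epsilon+m(\grad f)$.

On open sets with $\lambda=0$ this is always proportional to $\epsilon$, and \eqref{eq:E}
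imposes nothing. Where $\lambda\neq0$ it is proportional to $\epsilon$ if and only if
$\grad f$ is, that is, if and only if $f=f(X,\Delta)$. In that case
\begin{equation}
M(f)=\big[\partial_Xf+2(\lambda-W\Delta)\,\partial_\Delta f\big]\,\epsilon\,.
\label{eq:Mf}
\end{equation}
Hence \eqref{eq:E} is equivalent to the conditions on $\lambda$ and $W$ in the theorem.
The two regions are together dense, so the remaining points follow by continuity.

For $t=0$ the Jacobi identity for $f,X^-,X^+$ reads
\begin{equation}
\{f,\cV\}=\cV\,\tr M(f)+X^bX^c[M_c{}^+,M_b{}^-]_{\rm v}(f)\,,\label{eq:C}
\end{equation}
and the right hand side vanishes. For $f=X$ this says that $\cV$ is invariant under
Lorentz transformations of $X^a$, so that $\cV=\cV(X,\eta^{ab},Y)$. The Hamiltonian vector
field of $\epsilon_\su$ is $-W\epsilon_\su$ times that of $X$, plus $\lambda$ times the
generator $\delta\bX=\bX\su$, $\delta\epsilon=[\epsilon,\su]$ of $SL(2,\mathbb{R})$. For
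$\lambda=0$ there is no further condition. For $\lambda\neq0$, $\cV$ must be
$SL(2,\mathbb{R})$ invariant. Away from $X^a=0$ the orbits are three-dimensional and have
the independent invariants $X,\Delta,Y$. This proves necessity.

For sufficiency, note that \eqref{eq:A}, \eqref{eq:D} and \eqref{eq:C} hold by the
computations above. It remains to check the Jacobi identities for three $y^i$ and for
$y^i,y^j,X^a$. By \eqref{eq:Aeps} and \eqref{eq:E}, $\lambda$ and $W$ commute with all
$y^i$, and so does $X$. The first set of identities thus reduces to the Jacobi identity of
$\sltwo$. The second set is \eqref{eq:B}. We have
$B(X,\epsilon_\sv)=\{\epsilon_\sv,\epsilon\}-[\epsilon,m(\sv)]=0$. For
$B(\epsilon_\su,\epsilon_\sv)$ we put
$K=\epsilon_\su[\epsilon,\sv]-\epsilon_\sv[\epsilon,\su]$ and compute
\begin{align*}
M(\{\epsilon_\su,\epsilon_\sv\})
 &=\lambda^2[\su,\sv]-2\lambda W\epsilon_{[\su,\sv]}\,\epsilon\,,\\
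\{m(\su),\epsilon_\sv\}+\{\epsilon_\su,m(\sv)\}
 &=\lambda WK-2\lambda W\epsilon_{[\su,\sv]}\,\epsilon\,,\\
[m(\su),m(\sv)]&=\lambda^2[\su,\sv]-\lambda WK\,.
\end{align*}
The first line is the sum of the other two, so $B=0$. This proves Theorem 1.

\paragraph{Proof of Theorem 2.}
We return to an arbitrary target, for which \eqref{eq:P1}--\eqref{eq:P3} are already
established. The equations of motion give
$\dd\eta^{ab}=\{y^k,\eta^{ab}\}A_k+P^{d,ab}e_d$. By \eqref{eq:A} and \eqref{eq:conn} the
first term is $(\Gamma^T\eta+\eta\Gamma)^{ab}$. Hence
\begin{equation}
\cQ^{ab}=P^{d,ab}e_d\,.\label{eq:Q}
\end{equation}
Inserting \eqref{eq:P2} and the two-dimensional identity
\[
\Delta\big(X^a\te^{bd}+X^b\te^{ad}\big)
=\eta^{da}\hat X^b+\eta^{db}\hat X^a-2\eta^{ab}\hat X^d
\]
yields \eqref{eq:nonmet}.

Now let $\lambda\neq0$. The 1-form $\sigma$ is determined by $g$ and $\nabla$, so it is
invariant under internal transformations. From \eqref{eq:frame} we get
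$\delta\Delta=-2\Delta\tr L$ and $\delta\theta=-\theta\tr L+\eps_j\,t(y^j)\,\epsilon\,e$.
The terms of order zero and one in $X^a$ in $\delta\sigma=0$ therefore give
\begin{equation}
t=0\,,\qquad \{f,\lambda\}=\lambda\,\tr M(f)\,.\label{eq:lam}
\end{equation}
Define $p=\epsilon/\lambda$ and $p_\su=\langle\su,p\rangle$. Equations \eqref{eq:Aeps},
\eqref{eq:m}, \eqref{eq:E} and \eqref{eq:lam} imply
\begin{equation}
\{f,p\}=[p,M(f)]\,,\qquad M(p_\su)=\su\,.\label{eq:p}
\end{equation}
Thus $q=\langle p,p\rangle=\Delta/\lambda^2$ commutes with all $y^i$, and $M(q)=2p$. Its
equation of motion is $\dd q=2\theta/\lambda$, which is the statement
$\sigma=\frac12\dd\ln|q|=\dd\ln\phi$.

The three vector fields $M_\su$ commute and satisfy
$M_\su(p_\sv)=\langle\su,\sv\rangle$. We can therefore complete $p$ to local coordinates
$(p,z^A)$ by first integrals $z^A$ of the $M_\su$. Then $M(z^A)$ is a multiple $\tau^A$ of
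the unit matrix, and $\tau^A=\tau^A(z)$ by \eqref{eq:D}. From \eqref{eq:p} we obtain
\[
\{p_\su,p_\sv\}=p_{[\su,\sv]}\,,\qquad \{z^A,p\}=0\,.
\]
The tracefree part of $B(z^A,z^B)=0$ shows that $\{z^A,z^B\}$ is independent of $p$. The
$z^A$ are thus coordinates on a Poisson manifold $S$. The connection \eqref{eq:conn} is
$\Gamma_0+\tau^Aa_A$, where $\Gamma_0$ and $a_A$ are the gauge fields belonging to $p$ and
$z^A$.

It remains to remove $\tau^A$. Fix a value $p_0$ and let
$\ell(z)=\frac12\ln|\lambda(p_0,z)|$. Equation \eqref{eq:lam} gives
$\{z^A,\ell\}=\tau^A$, and hence $\tau^A\partial_A\ell=\{\ell,\ell\}=0$. The new
coordinates $\tilde X^a=\mathrm{e}^{-\ell}X^a$ commute with $z^A$ and obey
$\{p_\su,\tilde\bX\}=\tilde\bX\su$. Their gauge fields are
$\tilde e_a=\mathrm{e}^{\ell}e_a$, while $\Gamma_0$ is unchanged. On solutions
$\dd\ell=\tau^Aa_A$, so in the coframe $\tilde e_a$ the same affine connection is
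represented by $\Gamma-\dd\ell=\Gamma_0$. The same metric is represented by
$\tilde\epsilon_a{}^b=\Omega\,p_a{}^b$ with $\Omega=\lambda\,\mathrm{e}^{-2\ell}$, and
$\Omega$ commutes with $p$ and $z^A$ by \eqref{eq:lam}. So does
$\{\tilde X^-,\tilde X^+\}$, by \eqref{eq:C} in the new coordinates. Dropping the tildes
gives \eqref{eq:normal}.

Conversely, \eqref{eq:normal} has $t=0$, $M(p_\su)=\su$ and $M(z^A)=0$, so \eqref{eq:Aeps},
\eqref{eq:B}, \eqref{eq:D} and \eqref{eq:C} hold. Locally $\Omega=\Omega(q,z)$, and the
function $X=\frac12\int^q\Omega\,\dd q$ satisfies $M(X)=\epsilon$, which is (a). Finally
$M(\epsilon_\su)=\Omega\su+2\,\partial_q\Omega\,p_\su p$ shows that $\lambda=\Omega$. This
proves Theorem 2.

\section{Classical solutions}\label{sec:3}

We now determine $g$ and $\nabla$ for all models of Theorem 1. Besides \eqref{eq:Q}, the
equations of motion \eqref{eq:eom} give
\begin{gather}
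\dd X=-\hat X^ae_a=\theta\,,\qquad \dd X^a-X^b\Gamma_b{}^a=-\cV\,\te^{ab}e_b\,,
\label{eq:e1}\\
T_a=-\partial_a\cV\;e_-\wedge e_+\,,\qquad
R_a{}^b=-M_a{}^b(\cV)\;e_-\wedge e_+\,.\label{eq:e2}
\end{gather}
In the curvature, the terms $A_i\wedge A_j$ cancel by \eqref{eq:B} and the terms
$A_i\wedge e_a$ by \eqref{eq:D}. Since $\dd\lambda=-W\lambda\,\dd X$, on a connected
solution $\lambda$ vanishes either everywhere or nowhere.

Suppose first that $X^a=0$ on an open set. There $X$ and $\Delta$ are constant, $\cV=0$
and $\cQ=0$. Lorentz invariance of $\cV$ gives $T=0$. The restriction of $\cV$ to $X^a=0$
commutes with all $y^i$, so $M(\cV)$ is a multiple of $\epsilon$ by \eqref{eq:Aeps}. The
factor is constant: for $\lambda\neq0$ it depends only on $X$ and $\Delta$, and for
$\lambda=0$ all $y^i$ are constant. These are the constant dilaton vacua, which are
Riemannian and have constant curvature.

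Now let $X^a\neq0$. Then $\dd X\neq0$, and we use $X$ as a coordinate. The functions
$\Delta$ and $Y$ commute with all $y^i$, and \eqref{eq:P1}--\eqref{eq:P2} give
\[
\{\Delta,X^a\}=2(\lambda-W\Delta)\hat X^a\,,\qquad \{Y,X^a\}=-(2\cV+WY)\hat X^a\,.
\]
Their equations of motion are therefore
\begin{equation}
\frac{\dd\Delta}{\dd X}=2(\lambda-W\Delta)\,,\qquad
\frac{\dd Y}{\dd X}=-2\cV-WY\,.\label{eq:ODE}
\end{equation}
For $\lambda\neq0$ this is a closed system with two integration constants. For
$\lambda=0$ its first equation is replaced by $\dd\eta^{ab}/\dd X=-W\eta^{ab}$, and there
are four constants. These constants are the Casimir functions. All their values occur,
because the fields can be prescribed at one point.

On a solution, $\lambda$, $W$, $\Delta$, $Y$ and $U:=2\,\partial_Y\cV$ are now known
functions of $X$. Since $\dd X\wedge e_a=-\frac12\partial_aY\,e_-\wedge e_+$, the torsion
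and the non-metricity \eqref{eq:nonmet} are given by
\begin{equation}
T_a=U\,\dd X\wedge e_a\,,\qquad \alpha=\tfrac12\,\dd\ln|\Delta|\,,\qquad
\sigma=\frac\lambda\Delta\,\dd X\,.\label{eq:TQ}
\end{equation}

To find the metric for $\Delta>0$ we adapt the method of \cite{KloschStrobl}. Equations
\eqref{eq:Q}, \eqref{eq:e1} and \eqref{eq:TQ} are covariant under unimodular changes of
frame. We may therefore take $\eta^{\pm\pm}=0$, $\eta^{+-}=s$ and $X^+\neq0$. Then
\[
s^2=\Delta\,,\qquad Y=2sX^+X^-\,,\qquad \dd X=s\,(X^+e_+-X^-e_-)\,.
\]
The component $\cQ^{++}$ of \eqref{eq:Q} gives $\Gamma_-{}^+=\lambda X^+e_-/s$. With
$\gamma=\Gamma_-{}^-=-\Gamma_+{}^+$, the equations for $X^+$ and $T_-$ imply
\[
(\dd X^++\gamma X^+)\wedge e_-=0\,,\qquad
\dd e_-+\gamma\wedge e_-=\Big(U+\frac\lambda\Delta\Big)\dd X\wedge e_-\,.
\]
The 1-form $Z=e_-/X^+$ thus obeys $\dd Z=(U+\lambda/\Delta)\,\dd X\wedge Z$, and locally
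$Z=N\dd u$ with $N$ as below. From $g=2s\,e_-e_+=2Z\,\dd X+YZ^2$ we obtain
\begin{equation}
\dd s^2=2N\,\dd X\,\dd u+N^2Y\,\dd u^2\,,\qquad
N=\exp\int^X\Big(U+\frac\lambda\Delta\Big)\dd X\,.\label{eq:metric}
\end{equation}

For $\Delta<0$ we have $Y\neq0$ and use $\chi=X^ae_a$ instead. It obeys
$Yg=\Delta\chi^2-\dd X^2$ and $\dd\chi=(U-2\cV/Y)\,\dd X\wedge\chi$. Together with
\eqref{eq:ODE} this gives $\dd s^2=-N^2Y\dd u^2-\dd X^2/Y$.

A connection is fixed by its torsion and non-metricity, so these formulas determine the
whole geometry. The Killing vector $\partial_u$ preserves $\nabla$ as well as $g$. The
same formulas hold for \eqref{eq:normal}, because there $z^A$ stays on one symplectic leaf
of $S$, along which $\Omega$ and $\cV$ do not vary.

The integrations can be done explicitly for arbitrary potentials $U(X)$, $V(X)$ and $W(X)$
of \cite{AG}. With $P=\int^XW\dd X$ and $Q=\int^XU\dd X$, the choice
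\begin{equation}
\lambda=\lambda_0\,\mathrm{e}^{-P}\,,\qquad \cV=V\Delta+\tfrac12UY\label{eq:deform}
\end{equation}
solves \eqref{eq:PDE} for every constant $\lambda_0$. The solution of \eqref{eq:ODE} is
$\Delta=\mathrm{e}^{-2P}H$ and $Y=\mathrm{e}^{-Q-P}(C-w)$, where
\[
H=H_0+2\lambda_0\int^X\mathrm{e}^{P}\dd X\,,\qquad
w=2\int^X\mathrm{e}^{Q-P}VH\,\dd X\,,
\]
and $H_0$ and $C$ are constants. For $H>0$ the line-element and the shear are
\begin{equation}
\dd s^2=\mathrm{e}^{Q}\Big[2\sqrt H\,\dd X\,\dd u
 +\mathrm{e}^{-P}H\,(C-w)\,\dd u^2\Big]\,,\qquad \sigma=\tfrac12\,\dd\ln H\,.
\label{eq:explicit}
\end{equation}
Setting $\lambda_0=0$ and $H_0=1$ returns the action and the line-element of \cite{AG}.

\section{Discussion}\label{sec:4}

The questions raised in \cite{AG} now have the following answers. The Jacobi identities do
not imply $P^{ab,cd}=0$. Tracefree non-metricity exists in a PSM, already with six fields,
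and among admissible models it occurs exactly when $P^{ab,cd}\neq0$. If $P^{ab,cd}=0$, the
form of $P^{a,bc}$ chosen in \cite{AG} is the only admissible one, except that $W$ may
also depend on $\eta^{ab}$. The potential need not be quadratic in $X^a$: any function of
$Y$ is allowed, as in the metric compatible case \cite{GRZ}.

The uniqueness of the connection has a consequence even for $\lambda=0$. In \cite{AG}
torsion and curvature are built from $\epsilon_a{}^b\omega$. For $W\neq0$ this does not
define a gauge invariant affine connection, and $\omega$ has to be replaced by
$\omega-W\eta^{ab}\rho_{ab}$. The line-element and the non-metricity found there are not
affected.

Three examples illustrate the new branch. First, $\lambda=\Delta/X$ and $W=1/X$ solve
\eqref{eq:PDE} and give $\alpha=0$ and $\sigma=\dd X/X$ for every $\cV$. The non-metricity
of these models is entirely tracefree.

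Second, take $\lambda=\Delta$, $W=2$ and a constant $\cV=c$. The Poisson tensor is
polynomial, and torsion and curvature vanish by \eqref{eq:e2}. Equations \eqref{eq:ODE}
give $\phi=\Delta^{-1/2}\propto\mathrm{e}^X$ and $Y/\Delta=C-c\phi^2$. With $N=\phi$ we
obtain
\begin{equation}
\dd s^2=2\,\dd\phi\,\dd u+(C-c\phi^2)\,\dd u^2\,,\qquad \sigma=-\alpha=\dd\ln\phi\,.
\end{equation}
These are the solutions of the Jackiw--Teitelboim model, including its black holes, with a
flat and torsion-free connection. A symmetric teleparallel version of that model in second
order form was proposed in \cite{NO}; here one arises as a PSM.

Third, the Poisson tensor defined by \eqref{eq:deform} is smooth across $\Delta=0$, where
$\dd\Delta=2\lambda\,\dd X$. For $\lambda_0\neq0$ it therefore has smooth solutions on
which $g$ changes signature. For $\lambda_0=0$ the signature is fixed by the Casimir
functions.

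The absence of the spin-3 part depends on Lorentz invariance. If (a) is dropped, take
$y^i=(x_-,x_+)$ with $\{x_a,X^b\}=\delta_a^b$, all other brackets zero, and any
$\eta^{ab}(x)$. Then (b) holds with $\Gamma=0$, the coframe is $e_a=-\dd x_a$, and
$\cQ=\dd\eta$ is arbitrary.

We close by comparing with other work. The conditions \eqref{eq:A} are Strobl's criterion
\cite{Strobl} written out for $g=\eta^{ab}e_ae_b$. The conditions \eqref{eq:D} add the
connection to it. They are compatibility conditions of the kind measured by the Atiyah
cocycle of a Lie algebroid pair \cite{CSX}, although we did not use that theory. The first
term of \eqref{eq:normal} is, up to a constant factor, $\phi$ times the Palatini density.
Treating the densitized metric as the multiplier of a BF-type action is familiar from the
two-dimensional Palatini theory, see e.g.~\cite{BH}. Theorem 2 shows that this structure
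is unavoidable once an admissible PSM has tracefree non-metricity.

In Obukhov's quadratic model \cite{Obukhov}, with couplings $b$ and $a_2$ and curvature
scalar $R$, the field equations remove the spin-3 part. They also give the shear covector,
which is $2\sigma$ in our notation, as $2\,\dd\ln|1-bR-4a_2|$. A similar logarithmic
gradient appears in \cite{Iosifidis}. This is the form that Theorem 2 requires, and no
model with $\lambda=0$ can produce it. We do not claim that the full connections of those
theories coincide with ours. Our results are local and classical. Global extensions,
boundary terms and quantization of the models with $\lambda\neq0$ remain to be studied.

\end{document}
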